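# Multiplicity of the ground state of the Dirac operator with infinite mass boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiplicity of the lowest positive eigenvalue of the Dirac operator with infinite mass boundary conditions on a smooth bounded Euclidean domain. In dimension three, every even multiplicity occurs on a domain diffeomorphic to a ball. More generally, any sufficiently narrow finite cluster can be prescribed as the bottom of the positive spectrum. The domains are thin shells, and the degeneracy is produced by their geometric Yang–Mills potential. In dimension two, the eigenvalue is simple on every simply connected domain, and one hole is enough for simplicity to fail.

## 1. Introduction and main results

### 1.1. Motivations and state of the art

The ground state of a non-relativistic particle confined to a connected region is non-degenerate, because the first eigenfunction of the Dirichlet Laplacian has a sign. The relativistic counterpart of this Hamiltonian is the Dirac operator with infinite mass boundary conditions. In dimension three it is the MIT bag model of quark confinement [CJJTW]. In dimension two it was introduced by Berry and Mondragon [BM] and is used for graphene quantum dots [BFSV]. Its eigenfunctions are spinors, so the Perron–Frobenius argument is not available.

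The lowest positive eigenvalue of this operator has received much attention in shape optimization, see [ABLO, AMSV, BK], but little is known about its multiplicity. In dimension three, time reversal forces the multiplicity to be even [ALR]. It is as small as the symmetries allow for discs and balls, by separation of variables, and for a fixed domain and a large mass, by the non-relativistic limit [ALR]. Upper bounds on the number of zeros of planar eigenspinors were recently obtained in [Zh]. To our knowledge, it has remained open in both dimensions whether the ground state always has minimal multiplicity, and even whether this multiplicity is bounded.

More is known when one may vary a metric or an external field. Colin de Verdière prescribed finitely many Laplace eigenvalues, with multiplicities, on closed manifolds of dimension at least three [C87]. Magnetic fields can make a ground state arbitrarily degenerate [CT, BCC]. On closed spin manifolds, Dahl prescribed simple Dirac eigenvalues [Da], and Nowaczyk produced multiple ones in certain dimensions [No]. In our problem the metric is Euclidean, there is no field, and only the boundary can move.

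Our starting point is a discovery of Lotoreichik and Ourmières-Bonafos [LO]. In a thin shell, the lowest transverse modes of the Dirac operator turn with the normal vector. As a consequence, the effective operator on the limiting surface carries a Yang–Mills potential. We use this mechanism to build a gauge field with prescribed holonomies out of the shape of the domain alone.

### 1.2. The Dirac operator and its ground state

Let $n\in\{2,3\}$ and let $\Omega\subset\mathbb R^n$ be a bounded connected open set with $C^\infty$ boundary and outer unit normal $\mathbf n$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $n=2$ set $\alpha_j=\sigma_j$. For $n=3$ set
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}\quad(j\le3),\qquad \alpha_4=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.$$
For a mass $m\ge0$ we consider
$$D\psi=-i\sum_{j=1}^n\alpha_j\partial_j\psi+m\alpha_{n+1}\psi,\qquad \operatorname{dom}D=\{\psi\in H^1(\Omega):\ -i\alpha_{n+1}(\alpha\cdot\mathbf n)\psi=\psi\text{ on }\partial\Omega\}.$$
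The boundary condition is elliptic, $D$ is self-adjoint with compact resolvent, and its eigenfunctions are smooth on $\overline\Omega$ [BB]. We write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ for the positive eigenvalues. They are repeated according to their multiplicity if $n=2$, and according to half their multiplicity if $n=3$.

**Theorem 1.1.** *Let $n=3$, $m\ge0$, $E>m$ and $k\in\mathbb N$. There is $\delta_0>0$ such that, for all $E_1\le\dots\le E_k$ in $(E-\delta_0,E+\delta_0)$, there is a smooth domain $\Omega\subset\mathbb R^3$, with closure diffeomorphic to a closed ball, for which*
$$\lambda_j(\Omega)=E_j\quad(1\le j\le k),\qquad \lambda_{k+1}(\Omega)>E+\delta_0 .$$

Taking all the $E_j$ equal gives the following.

**Corollary 1.2.** *For every $m\ge0$, the multiplicities of the lowest positive eigenvalue on smooth domains of $\mathbb R^3$ diffeomorphic to a ball are exactly the positive even integers.*

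In the plane the answer depends on the topology.

**Theorem 1.3.** *Let $n=2$ and $m\ge0$.*

1. *If $\Omega$ is simply connected, then $\lambda_1(\Omega)$ is simple, and the upper component of its eigenfunction has no zero in $\overline\Omega$.*
2. *There is a smooth doubly connected domain with $\lambda_1(\Omega)=\lambda_2(\Omega)$.*

The proof of Theorem 1.1 approximates an arbitrary quaternionic Hermitian matrix in three successive steps. We first use an operator on a planar graph taken from [C98]. We then replace it by a Schrödinger operator on a surface, with the Yang–Mills potential of [LO]. Small bumps on the surface supply the required holonomies. Finally we thicken the surface into a shell. As in narrow Dirichlet strips [FS], a slight modulation of the thickness supplies the electric potential. Following the strategy of [C87], Brouwer's theorem removes the accumulated errors.

For Theorem 1.3 (1) we use the scalar quadratic form introduced in [ABLO]. The substitute for positivity is a splitting $|u|^2=P+Q$ of the density of the upper component into two positive functions. Here $P$ is a stream function of the Dirac current, reminiscent of Smirnov's primitive in the Ising model [Sm].

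### 1.3. Organization of the paper

Section 2 introduces the quaternionic form of $D$, the transverse operator and three lemmas on quadratic forms. The forms on the graph and on the surface are constructed in Section 3. Theorem 1.1 is proved in Section 4 and Theorem 1.3 in Section 5.

## 2. Preliminaries

In §2.1 we rewrite the operator, and in §2.2 we recall its transverse modes. The notion of approximation used in the proof is set up in §2.3.

### 2.1. The square of the operator and the quaternionic structure

Let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. By [MOP, Lemma 2.1], every $\psi\in\operatorname{dom}D$ satisfies
$$\|D\psi\|^2=\int_\Omega\big(|\nabla\psi|^2+m^2|\psi|^2\big)+\int_{\partial\Omega}\Big(m+\frac H2\Big)|\psi|^2. \tag{2.1}$$
Denoting the massless operator by $D_0$, we get $\|D\psi\|^2=\|D_0\psi\|^2+m^2\|\psi\|^2+m\|\psi\|^2_{L^2(\partial\Omega)}$. If $D_0\psi=0$, this identity with $m=1$ shows that the harmonic function $\psi$ has zero trace, so $\psi=0$. Hence $D$ has no spectrum in $[-m,m]$.

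Until the end of Section 4 we take $n=3$. The matrices $e_j=-i\sigma_j$ generate the quaternions $\mathbb H$. We identify $\mathbb C^2$ with $\mathbb H$ as a left $\mathbb H$-module, and $\mathbb R^3$ with the imaginary quaternions. With $\mathcal D=\sum e_j\partial_j$ and $\psi=(u,v)$, the operator becomes
$$D(u,v)=(mu+\mathcal Dv,\ \mathcal Du-mv),\qquad v=-\mathbf n u\ \text{ on }\partial\Omega .$$
It commutes with right multiplication by $\mathbb H$, and the $\lambda_j(\Omega)$ are repeated according to their multiplicity over $\mathbb H$. The map $(u,v)\mapsto(-v,u)$ preserves the domain and anticommutes with $D$, so the spectrum is symmetric.

### 2.2. The transverse Dirac operator

Let $I=(-1,1)$, let $\nu$ be a unit vector and let $M\ge0$. Consider
$$\tau_M[w]=\int_I|w'|^2\,dt+M\big(|w(1)|^2+|w(-1)|^2\big)$$
on the functions $w=(u,v)\in H^1(I,\mathbb H^2)$ with
$$v(\pm1)=\mp\nu\, u(\pm1). \tag{2.2}$$
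Define $\kappa=\kappa(M)\in[\frac\pi4,\frac\pi2)$ by $M=-\kappa\cot2\kappa$, and set $\omega=\sqrt{\kappa^2+M^2}=\kappa/\sin2\kappa$. Put
$$\phi_0(t)=c\,\frac{\cos\kappa t}{\cos\kappa},\qquad \phi_1(t)=c\,\frac{\sin\kappa t}{\sin\kappa},\qquad \theta=\int_I\phi_1^2,$$
where $c>0$ is fixed by $\int_I(\phi_0^2+\phi_1^2)=1$. These functions satisfy
$$\phi_1'=(\omega-M)\phi_0,\qquad \phi_0'=-(\omega+M)\phi_1. \tag{2.3}$$

**Proposition 2.1.** *Under (2.2) one has $\tau_M[w]\ge\kappa^2\|w\|^2$, with equality exactly for*
$$w=(\phi_0f+\phi_1\nu g,\ -\phi_1\nu f+\phi_0g),\qquad f,g\in\mathbb H. \tag{2.4}$$
*Moreover $0<\theta<\frac12$, and*
$$\kappa(xM)\ge x\kappa(M)+\tfrac\pi4(1-x)\qquad(0\le x\le1). \tag{2.5}$$

*Proof.* By [LO, §2.3], $\tau_M+M^2\|\cdot\|^2$ is the form of the square of the one-dimensional Dirac operator with mass $M$ and boundary condition (2.2). The eigenvalues of that operator closest to zero are $\pm\omega$, each of complex multiplicity two. By (2.3), the corresponding eigenfunctions are (2.4) with $g=0$ and with $f=0$, respectively.

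The bounds on $\theta$ follow from $|\phi_1|<\phi_0$ on $I$. Finally, $M=\kappa\tan(2\kappa-\frac\pi2)$ is increasing and convex in $\kappa$. Thus $\kappa(M)$ is concave, which gives (2.5). ∎

For $M=0$ one finds $\theta=\frac12-\frac1\pi$, the coupling constant of [LO].

### 2.3. Approximation of matrices by quadratic forms

By a *form* we mean a closed semibounded quadratic form with compact resolvent in a quaternionic Hilbert space, invariant under right multiplication by unit quaternions. Linear maps and dimensions are taken over $\mathbb H$. We write $\mu_j(q)$ for the min-max levels, with $\mu_j=+\infty$ when $j$ exceeds the dimension of the space.

**Lemma 2.2.** *Let $q_l$ and $q$ be forms in $\mathcal H_l$ and $\mathcal H$, and let $R_l:\operatorname{dom}q_l\to\mathcal H$ be linear. Assume that whenever $\|\psi_l\|$ and $q_l[\psi_l]$ are bounded above along a subsequence, there are $f\in\operatorname{dom}q$ and a further subsequence with*
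$$R_l\psi_l\to f,\qquad\|\psi_l\|\to\|f\|,\qquad q[f]\le\liminf q_l[\psi_l].$$
*Then $\liminf\mu_j(q_l)\ge\mu_j(q)$ for every $j$.*

*Proof.* Suppose that $\mu_j(q_l)\le L$ along a subsequence. Take orthonormal eigenvectors $\psi_l^1,\dots,\psi_l^j$ for the first $j$ levels. We may assume $R_l\psi_l^i\to f^i$. For a unit vector $z\in\mathbb H^j$, apply the hypothesis to $\sum\psi_l^iz_i$. It shows that $f=\sum f^iz_i$ has norm one and that $q[f]\le L$. Hence $\mu_j(q)\le L$. ∎

Fix $k$. Let $\mathcal A$ be the compact convex set of quaternionic Hermitian $k\times k$ matrices with $\|A\|\le1$, and write $A[z]=z^*Az$.

**Definition 2.3.** An *$\eta$-model* is a family of forms $q_A$ and linear isometries $J_A:\mathbb H^k\to\operatorname{dom}q_A$, indexed by $A\in\mathcal A$, such that
$$|q_A[J_Az]-A[z]|\le\eta|z|^2,\qquad \mu_j(q_A)\ge\mu_j(A)-\eta\ \ (j\le k),\qquad \mu_{k+1}(q_A)\ge4-\eta .$$

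**Lemma 2.4.** *Let $(q_A,J_A)$ be an $\eta$-model. For $t>0$, let $q_A^t$ be forms and $T_A^t:\mathbb H^k\to\operatorname{dom}q_A^t$ linear maps. Assume:*

(a) *$\|T_A^tz\|\to|z|$ and $q_A^t[T_A^tz]\to q_A[J_Az]$ as $t\to0$, uniformly in $A$ and $|z|\le1$;*

(b) *$\liminf\mu_j(q_{A_l}^{t_l})\ge\min\{\mu_j(q_A),4\}$ for $j\le k+1$, whenever $t_l\to0$ and $A_l\to A$.*

*Then, for small $t$, the forms $q_A^t$ and the isometries $T(T^*T)^{-1/2}$, $T=T_A^t$, are a $2\eta$-model.*

*Proof.* The first condition follows from (a). If an eigenvalue condition failed along some $t_l\to0$ and $A_l$, a convergent subsequence of $A_l$ would contradict (b). ∎

**Lemma 2.5.** *Consider an $\eta$-model with $\eta\le1/(8k)$. Let $L_A$ be the operator of $q_A$, let $\Pi_A$ be the projector onto its first $k$ eigenvectors, and set $G_A=J_A^*\Pi_AJ_A$. Then*
$$\Phi(A)=G_A^{-1/2}J_A^*L_A\Pi_AJ_AG_A^{-1/2}$$
*is well defined, has eigenvalues $\mu_1(q_A),\dots,\mu_k(q_A)$, and satisfies $\|\Phi(A)-A\|\le C_k\eta$.*

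*Proof.* We drop the index $A$. By min-max, $\mu_k<2$ and $\mu_{k+1}>3$. Let $(\psi_j)$ be an orthonormal eigenbasis and set $w_j=|J^*\psi_j|^2\in[0,1]$, so that $\sum_jw_j=k$. Then
$$\operatorname{tr}A+k\eta\ \ge\ \sum_j\mu_jw_j\ \ge\ \sum_{j\le k}\mu_j+\sum_{j\le k}(3-\mu_j)(1-w_j)\ \ge\ \operatorname{tr}A-k\eta+\operatorname{tr}(1-G).$$
Since $1-G\ge0$, we get $\|1-G\|\le\operatorname{tr}(1-G)\le2k\eta$. The first inequality also gives
$$0\le\sum_{j>k}\mu_jw_j\le2k\eta+\sum_{j\le k}\mu_j(1-w_j)\le6k\eta .$$
Therefore $\|J^*L\Pi J-A\|\le(6k+1)\eta$. It remains to observe that $\Pi JG^{-1/2}$ is an isometry onto the range of $\Pi$. ∎

## 3. Quadratic forms

Call a surface $S\subset\mathbb R^3$ *admissible* if it is the graph, over a closed horizontal disc $\{|x'|\le R\}$, of a smooth function that vanishes near the boundary. Let $\nu$ be its upward unit normal. For $\mathbb H$-valued functions on $S$ set
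$$\nabla^\theta f=df+\theta\,\nu^{-1}d\nu\,f .$$
This is the connection of [LO] in quaternionic notation. The form $\nu^{-1}d\nu=-\nu\times d\nu$ is imaginary. Hence parallel transport along a path is left multiplication by a unit quaternion, which we call the *holonomy* of the path. The connection is trivial on horizontal parts of $S$, and holonomies are unchanged by translations and dilations.

This section is devoted to the following statement.

**Proposition 3.1.** *Let $0<\theta<\frac12$ and $\eta>0$. There are an admissible surface $S$, a continuous map $A\mapsto V_A\in C^\infty(S,\mathbb R)$ and a continuous family of isometries $J_A$ such that*
$$\mathfrak u_A[f]=\int_S\big(|\nabla^\theta f|^2+V_A|f|^2\big),\qquad f\in H^1(S,\mathbb H),$$
*is an $\eta$-model. The functions $J_Az$ vanish on a fixed collar of $\partial S$.*

### 3.1. A planar graph

Let $\mathcal G$ be the graph with vertices $(i,j)$, $1\le i\le j\le k$, whose edges are the sides of the triangles $\{(i,j),(i,j-1),(i+1,j)\}$, $i<j$. Placing $(i,j)$ at the point $(i+j,j-i)$ shows that $\mathcal G$ is planar. We orient its edges arbitrarily. A form is *carried by $\mathcal G$* if it can be written
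$$\sum_a B_{aa}|x_a|^2+\sum_{a\to b}2\operatorname{Re}(\bar x_bB_{ba}x_a),\qquad B_{aa}\in\mathbb R,\quad B_{ba}\in\mathbb H, \tag{3.1}$$
where the sums run over vertices and edges.

**Lemma 3.2.** *For every $\eta>0$ there is an $\eta$-model $(\mathfrak g_A,J)$ such that $\mathfrak g_A$ is carried by $\mathcal G$ and affine in $A$, and $J$ does not depend on $A$.*

*Proof.* Let $\mathcal K$ be the kernel of
$$\mathfrak c[x]=\sum_{i<j}|x_{ij}-x_{i,j-1}-x_{i+1,j}|^2 .$$
It is parametrized by $y_i=x_{ii}$, through $x_{ij}=\sum_{l=i}^j\binom{j-i}{l-i}y_l$.

For $i<j$ and $b\in\mathbb H$, consider the restriction to $\mathcal K$ of $\operatorname{Re}(\bar x_{i,j-1}\,b\,x_{i+1,j})$. It equals $\operatorname{Re}(\bar y_iby_j)$ plus terms coupling $y_l$ and $y_{l'}$ with $|l-l'|<j-i$. By induction on $j-i$, every form on $\mathcal K$ is the restriction of a form carried by $\mathcal G$.

Fix an isometry $J:\mathbb H^k\to\mathcal K$. We can then choose forms $\mathfrak b_A$ carried by $\mathcal G$, real-linear in $A$, with $\mathfrak b_A[Jz]=A[z]$. Set $\mathfrak g_A^t=\mathfrak b_A+t^{-1}\mathfrak c$. As $t\to0$, bounded vectors with energy bounded above accumulate only in $\mathcal K$. Thus Lemma 2.2 applies with $R_l=J^*$ and limit form $A$. Lemma 2.4, applied to the trivial model $q_A=A$, finishes the proof. ∎

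### 3.2. The holonomy of a bump

Fix $\alpha\in(0,\frac\pi2)$. Consider the graph of a smooth, radial, non-increasing function supported in the open unit disc, with slope $\tan\alpha$ on the circle $|x'|=\frac12$. On this graph take the path that runs radially from $(1,0)$ to $(\frac12,0)$, follows the half-circle counterclockwise, and runs radially out to $(-1,0)$. Let $g$ be its holonomy. Let $g'$ be the holonomy of the same configuration rotated by $\frac\pi2$ about the vertical axis.

**Lemma 3.3.** *There are finite products $g_1,\dots,g_r$ of $g$ and $g'$ that positively span $\mathbb H$, that is, every quaternion is a combination of them with non-negative coefficients.*

*Proof.* Parallel transport solves $f'=\theta(\nu\times\nu')f$. Along the first segment the normal turns from $e_3$ to $\nu_0=\cos\alpha\,e_3+\sin\alpha\,e_1$, and the holonomy is $\exp(\theta\alpha e_2)$.

On the half-circle, $\nu=U_\varphi\nu_0U_\varphi^{-1}$ with $U_\varphi=\exp(\varphi e_3/2)$. The function $\tilde f=U_\varphi^{-1}f$ solves $\tilde f'=X\tilde f$, where
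$$X=\theta(e_3-\cos\alpha\,\nu_0)-\tfrac12e_3=-\tfrac12\big[(1-\theta+\theta\cos2\alpha)e_3+\theta\sin2\alpha\,e_1\big].$$
The last segment contributes $U_\pi\exp(-\theta\alpha e_2)U_\pi^{-1}$. Altogether,
$$g=e_3\exp(\pi Y),\qquad Y=\exp(-\theta\alpha e_2)X\exp(\theta\alpha e_2).$$
We have $|Y|\le\frac12$, and the $e_1$-component of $-2Y$ is
$$\theta\sin\big(2(1-\theta)\alpha\big)-(1-\theta)\sin(2\theta\alpha).$$
This is non-zero, because $\theta\ne\frac12$ and $\sin x/x$ is strictly decreasing on $(0,\pi)$. Hence $g\notin\mathbb R+\mathbb Re_3$. The horizontal components of $g$ and $g'$ are therefore non-zero and orthogonal, so $g$ and $g'$ do not commute.

The closure of the semigroup generated by $g$ and $g'$ is a compact group. Its linear span is a non-commutative subalgebra, hence all of $\mathbb H$. Its Haar mean is fixed by multiplication by $g\neq1$, hence is zero. Consequently, a real-linear functional that is non-negative on the semigroup vanishes identically. The convex cone generated by the semigroup is thus $\mathbb H$, and finitely many of its elements suffice to represent $\pm1,\pm e_1,\pm e_2,\pm e_3$. ∎

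### 3.3. Proof of Proposition 3.1

We start from an $\eta/2$-model $(\mathfrak g_A,J)$ given by Lemma 3.2 and proceed in four steps.

**Step 1: the surface.** Draw $\mathcal G$ in the plane. Replace its vertices by disjoint closed discs $B_a$. Replace each edge $a\to b$ by $r$ disjoint arcs from $\partial B_a$ to $\partial B_b$ that meet the circles orthogonally.

We may draw each arc so that it contains short segments directed along $-e_1$ or $-e_2$, in any prescribed order. Replace small discs having these segments as diameters by scaled copies of the two bumps with their paths. In this way the $r$ arcs of each edge acquire the holonomies $g_1,\dots,g_r$. We then round the corners of the arcs. Positive spanning is an open condition, so it survives. Let $S$ be the resulting surface over a large disc.

For an arc $\gamma$, write $g_\gamma$ for its holonomy and $a(\gamma),b(\gamma)$ for its initial and final vertices. For each edge, positive spanning provides a relation $\sum c^0_\gamma g_\gamma=0$ with all $c^0_\gamma>0$. With $B_{ba}(A)$ as in (3.1), we can solve $\sum c_\gamma g_\gamma=-B_{ba}(A)$ affinely in $A$, and then add a large multiple of $c^0$. This gives
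$$\mathfrak g_A[x]=\sum_\gamma c_\gamma(A)\,|x_{b(\gamma)}-g_\gamma x_{a(\gamma)}|^2+\sum_ad_a(A)|x_a|^2$$
with continuous coefficients $c_\gamma>0$ and $d_a\in\mathbb R$.

**Step 2: the potential.** Around the arcs choose disjoint strips with coordinates $y\in[0,1]\times[-\delta_1,\delta_1]$. We require that $\gamma=\{y_2=0\}$, that the ends $y_1=0,1$ lie on the two circles, and that the coordinates be conformal along $\gamma$. For small $\delta$, let $\Gamma_\gamma$ be the part $|y_2|\le\delta$ of the strip.

Take smooth functions $\chi_a,\chi_\gamma$ with values in $[0,1]$, equal to $1$ on $B_a$ and $\Gamma_\gamma$ respectively. Their supports avoid $\partial S$ and exceed these sets by a set $N_\delta$ of total area at most $\delta^8$. Fix also smooth functions $\zeta_a$, independent of $\delta$, equal to $1$ on $B_a$ and to $0$ on the other discs. Define
$$p_A=\delta^4+\sum_a\frac{\chi_a}{|B_a|}+\frac\delta2\sum_\gamma c_\gamma(A)\chi_\gamma,\qquad Z_A=\sum_ad_a(A)\zeta_a,$$
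and consider in $L^2(S,p_A\,ds)$ the form
$$q_A^\delta[\varphi]=\int_Sp_A\big(\delta^{-2}|\nabla^\theta\varphi|^2+Z_A|\varphi|^2\big),\qquad\varphi\in H^1(S,\mathbb H).$$
Since $p_A$ is constant near $\partial S$, the substitution $f=\sqrt{p_A}\,\varphi$ gives
$$q_A^\delta[\varphi]=\delta^{-2}\int_S\Big(|\nabla^\theta f|^2+\Big(\frac{\Delta\sqrt{p_A}}{\sqrt{p_A}}+\delta^2Z_A\Big)|f|^2\Big).$$
A dilation of $S$ removes the factor $\delta^{-2}$. It therefore suffices to check the hypotheses of Lemma 2.4 as $\delta\to0$.

**Step 3: trial functions.** On the strip of $\gamma$, let $U_\gamma$ be the parallel transport of $1$, first along $\gamma$ and then along the lines $y_1=\text{const}$. Then $\nabla^\theta U_\gamma=O(|y_2|)$, and $U_\gamma$ equals $1$ and $g_\gamma$ on the two ends.

Given $x$, set $\varphi=x_a$ on $B_a$, and
$$\varphi=U_\gamma\big((1-y_1)x_{a(\gamma)}+y_1g_\gamma^{-1}x_{b(\gamma)}\big)$$
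on the strips. Extend $\varphi$ to a Lipschitz function that vanishes near $\partial S$, linearly in $x$ and independently of $\delta$ and $A$. On $\Gamma_\gamma$ we have
$$|\nabla^\theta\varphi|^2ds=\big(|x_{b(\gamma)}-g_\gamma x_{a(\gamma)}|^2+O(\delta)|x|^2\big)\,dy .$$
Hence $\int p_A|\varphi|^2=(1+O(\delta))|x|^2$ and $q_A^\delta[\varphi]=\mathfrak g_A[x]+O(\delta)|x|^2$. With $x=Jz$, this is hypothesis (a).

**Step 4: lower bound.** Let $\delta\to0$ and $A\to A_*$ along a sequence. Suppose that $\int p_A|\varphi|^2$ and $q_A^\delta[\varphi]$ are bounded above. Then $\int p_A|\nabla^\theta\varphi|^2=O(\delta^2)$.

Let $x_a$ be the mean of $\varphi$ on $B_a$. These means are bounded. The Poincaré and trace inequalities give
$$\|\varphi-x_a\|^2_{L^2(B_a)}+\|\varphi-x_a\|^2_{L^2(\partial B_a)}=O(\delta^2).$$
So the mean of $|\varphi-x_a|^2$ over an end of $\Gamma_\gamma$ lying on $\partial B_a$ is $O(\delta)$.

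Each line $y_2=\text{const}$ of $\Gamma_\gamma$ has holonomy $g_\gamma+O(\delta)$. Applying the Cauchy–Schwarz inequality on each line and averaging over $y_2$, we obtain
$$\frac1{2\delta}\int_{\Gamma_\gamma}|\nabla^\theta\varphi|^2\ \ge\ |x_{b(\gamma)}-g_\gamma x_{a(\gamma)}|^2-o(1).$$
The left-hand side is bounded. Integration along the same lines thus gives $\int_{\Gamma_\gamma}|\varphi|^2=O(\delta)$.

Finally, $p_A\ge\delta^4$ and $|\nabla|\varphi||\le|\nabla^\theta\varphi|$ show that $|\varphi|$ is $O(\delta^{-1})$ in $H^1(S)$, hence in $L^4(S)$. Therefore
$$\delta^4\int_S|\varphi|^2+\int_{N_\delta}|\varphi|^2=O(\delta^2).$$

We have shown that $\int p_A|\varphi|^2=|x|^2+o(1)$ and $q_A^\delta[\varphi]\ge\mathfrak g_{A_*}[x]-o(1)$. Lemma 2.2, with $R_l\varphi=x$, gives hypothesis (b). ∎

## 4. Proof of Theorem 1.1

We construct the shell in §4.1. A lower and an upper bound are obtained in §4.2 and §4.3, and they are combined in §4.4.

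Given $E>m\ge0$, define $\kappa\in[\frac\pi4,\frac\pi2)$ by $-\cos2\kappa=m/E$. Let $M,\omega,\theta$ be the associated constants of §2.2, so that $M/\omega=m/E$. Fix $\eta>0$ with $2\eta\le1/(8k)$ and $2C_k\eta\le\frac12$, and take the model of Proposition 3.1. All estimates below are uniform in $A\in\mathcal A$.

### 4.1. A thin shell of variable width

Let $H_1$ and $H_2$ be the trace and the determinant of $d\nu$. Define $W_A$ by
$$V_A=c_*W_A+\theta(1-\theta)|d\nu|^2+H_2-\tfrac14H_1^2,\qquad c_*=\kappa^2+\int_I(\phi_0'^2+\phi_1'^2). \tag{4.1}$$
Increasing $V_A$ on the collar where the functions $J_Az$ vanish preserves the model. We may therefore assume that, near $\partial S$, $W_A$ equals a constant $W_\infty>0$ independent of $A$ and as large as we please.

Fix a smooth, concave, non-increasing function $G:[0,R+1]\to[0,1]$ with $G=1$ on $[0,R]$ and $G(R+1)=0$. Let $\Omega_{A,\varepsilon}$ be the union of
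$$\Omega^{\rm in}=\{s+r\nu(s):\ s\in S,\ |r|<h(s)\},\qquad h=\varepsilon(1-\varepsilon^2W_A),$$
and of the rim
$$\Omega^{\rm out}=\{(x',x_3):\ R<|x'|<R+1,\ |x_3|<h(x')\},\qquad h=\varepsilon(1-\varepsilon^2W_\infty)\sqrt{G(|x'|)} .$$
For small $\varepsilon$ this is a smooth domain. Its closure is diffeomorphic to the smooth convex body $\{x_3^2\le G(|x'|)\}$, hence to a closed ball.

Let $D$ be the Dirac operator on $\Omega_{A,\varepsilon}$ with mass $M/\varepsilon$. By (2.1),
$$q[\psi]:=\|D\psi\|^2-\frac{\omega^2}{\varepsilon^2}\|\psi\|^2=\int_{\Omega_{A,\varepsilon}}\Big(|\nabla\psi|^2-\frac{\kappa^2}{\varepsilon^2}|\psi|^2\Big)+\int_{\partial\Omega_{A,\varepsilon}}\Big(\frac M\varepsilon+\frac H2\Big)|\psi|^2 .$$
We split the integrals to write $q=q^{\rm in}+q^{\rm out}$. The next statement adapts the computation of [LO, §3]. Let $\mathcal V$ be the space of $w\in H^1(S\times I,\mathbb H^2)$ that satisfy (2.2) with $\nu=\nu(s)$.

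**Proposition 4.1.** *There is a unitary map $\psi\mapsto w$ from $L^2(\Omega^{\rm in})$ onto $L^2(S\times I)$ that sends the $H^1$ functions satisfying the boundary condition on the faces $r=\pm h$ onto $\mathcal V$, and for which*
$$q^{\rm in}[\psi]=\varepsilon^{-2}\mathfrak p[w]+\mathfrak a_A[w]+O(\varepsilon)\|w\|_{H^1}^2 .$$
*Here*
$$\mathfrak p[w]=\int_S\tau_M[w(s,\cdot)]\,ds-\kappa^2\|w\|^2\ \ge0,$$
$$\mathfrak a_A[w]=\int_{S\times I}\Big(|\nabla_Sw|^2+\big(H_2-\tfrac14H_1^2\big)|w|^2\Big)+\int_SW_A\,(\tau_M+\tau_0)[w(s,\cdot)]\,ds .$$

*Proof.* The volume element is $\rho\,ds\,dr$ with $\rho=1+rH_1+r^2H_2$. The faces differ from the parallel surfaces $r=\pm\varepsilon$ by $O(\varepsilon^3)$ in $C^3$. Consequently their outer normals satisfy $\mathbf n_\pm=\pm\nu+O(\varepsilon^3)$ in $C^1$, and their mean curvatures are $\pm\partial_r\rho/\rho+O(\varepsilon^3)$. Their area elements are $\rho\,(1+O(\varepsilon^6))\,ds$.

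For $\varphi=\sqrt\rho\,\psi$, an integration by parts gives
$$\int_{-h}^h|\partial_r\psi|^2\rho\,dr=\int_{-h}^h\Big(|\partial_r\varphi|^2+\frac{\partial_r^2\sqrt\rho}{\sqrt\rho}|\varphi|^2\Big)dr-\Big[\frac{\partial_r\rho}{2\rho}|\varphi|^2\Big]_{-h}^h .$$
The potential here equals $H_2-\frac14H_1^2+O(\varepsilon)$. The bracket cancels the mean curvature term up to $O(\varepsilon^3)$. The remaining boundary terms are $(M/\varepsilon+O(\varepsilon^3))|\varphi(s,\pm h)|^2$.

To straighten the boundary condition, set
$$\nu_t=\tfrac12\big((1+t)\mathbf n_+-(1-t)\mathbf n_-\big),\qquad U=\frac{1-\nu_t\nu}{|1-\nu_t\nu|}.$$
Then $U=1+O(\varepsilon^3)$ in $C^1(S\times I)$, and $U\nu U^{-1}=\pm\mathbf n_\pm$ at $t=\pm1$. Define $w$ by
$$\psi(s+ht\nu)=(h\rho)^{-1/2}\,U(s,t)\,w(s,t).$$
This map is unitary and turns the boundary condition into (2.2).

Since $\nabla_Sh/h=O(\varepsilon^2)$, the tangential energy equals $\|\nabla_Sw\|^2+O(\varepsilon)\|w\|^2_{H^1}$. Up to an error of the same size, the term $|\partial_r\varphi|^2$ and the boundary terms give
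$$\int_S\Big(h^{-2}\int_I|\partial_tw|^2dt+\frac M{\varepsilon h}\sum_\pm|w(s,\pm1)|^2\Big)ds .$$
We conclude by inserting $h^{-2}=\varepsilon^{-2}+2W_A+O(\varepsilon^2)$ and $(\varepsilon h)^{-1}=\varepsilon^{-2}+W_A+O(\varepsilon^2)$. ∎

The Yang–Mills potential appears on the kernel of $\mathfrak p$. Let $w$ be given by (2.4) with $f,g\in H^1(S,\mathbb H)$. Cross terms between $f$ and $g$ vanish by parity in $t$, and
$$(1-\theta)|\nabla_Sf|^2+\theta|\nabla_S(\nu f)|^2=|\nabla^\theta f|^2+\theta(1-\theta)|d\nu|^2|f|^2 .$$
In view of (4.1),
$$\|w\|^2=\|f\|^2+\|g\|^2,\qquad\mathfrak a_A[w]=\mathfrak u_A[f]+\mathfrak u_A[g]. \tag{4.2}$$

### 4.2. A lower bound

**Proposition 4.2.** *If $W_\infty$ is large enough, then $q$ is bounded below uniformly for small $\varepsilon$. Moreover, if $\varepsilon\to0$ and $A\to A_*$ along a sequence, then for every $j$*
$$\liminf\mu_{2j}(q)\ge\min\{\mu_j(\mathfrak u_{A_*}),4\}.$$

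We first show that the rim carries no low-lying state.

**Lemma 4.3.** *If $W_\infty$ is large enough, then $q^{\rm out}[\psi]\ge4\|\psi\|^2_{L^2(\Omega^{\rm out})}$ for all small $\varepsilon$ and all $\psi\in\operatorname{dom}D$.*

*Proof.* On the rim $H\ge0$ by convexity, and the area element of each face is at least $dx'$. It is thus enough to prove, on almost every vertical segment, that
$$\mathcal N(\psi)^2:=\int_{-h}^h|\partial_3\psi|^2dx_3+\frac M\varepsilon\sum_\pm|\psi(\pm h)|^2\ \ge\ \Big(\frac{\kappa^2}{\varepsilon^2}+4\Big)\int_{-h}^h|\psi|^2dx_3 .$$
Let $e$ be the horizontal radial unit vector and set $\beta=\arctan|\nabla h|$. The normals at the ends of the segment are $\sin\beta\,e\pm\cos\beta\,e_3$. Write
$$\psi=\exp\Big(\frac{\beta x_3}{2h}\,e_3\times e\Big)\tilde\psi .$$
Then $\tilde\psi$ satisfies (2.2) at $\pm h$, with $\nu=e_3$. Put $x=h/\varepsilon$. The triangle inequality, Proposition 2.1 and (2.5) give
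$$\frac{\mathcal N(\psi)}{\|\psi\|}\ \ge\ \frac{\kappa(xM)-\beta/2}h\ \ge\ \frac\kappa\varepsilon+\frac{\frac\pi2(1-x)-\beta}{2\varepsilon x}. \tag{4.3}$$

Let $h_0=\sqrt G$. Since $G'^2\le2\|G''\|_\infty(1-G)$, we have $|h_0'|\le C_0\sqrt{1-h_0}/h_0$, where $C_0$ depends only on $G$. We claim that
$$\beta\le\tfrac\pi2(1-h_0)+2C_0^2\varepsilon^2h_0\qquad\text{if }C_0\varepsilon\le\tfrac12 .$$
If $h_0\ge\frac12$, this follows from $\beta\le2C_0\varepsilon\sqrt{1-h_0}\le1-h_0+C_0^2\varepsilon^2$. If $h_0\le\frac12$, it follows from $\frac\pi2-\beta\ge\arctan(2h_0)\ge\frac\pi2h_0$.

Now $1-x=1-h_0+\varepsilon^2W_\infty h_0$ and $x\le h_0$. For large $W_\infty$, the right-hand side of (4.3) is therefore at least $\kappa/\varepsilon+\varepsilon(\frac\pi4W_\infty-C_0^2)$. It suffices to take $2\kappa(\frac\pi4W_\infty-C_0^2)\ge4$. ∎

*Proof of Proposition 4.2.* Regard $q^{\rm in}$ as a form on $\mathcal V$. By Lemma 4.3 and min-max, $\mu_j(q)\ge\min\{\mu_j(q^{\rm in}),4\}$.

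Fix $K\ge1+2\sup_A\|W_A\|_\infty$. The form $\mathfrak a_A+K\mathfrak p$ is weakly lower semicontinuous on $\mathcal V$ and is at least $\|w\|_{H^1}^2-C\|w\|^2$. For small $\varepsilon$, Proposition 4.1 therefore gives
$$q^{\rm in}[\psi]\ge(\varepsilon^{-2}-K)\,\mathfrak p[w]+\tfrac12\|w\|^2_{H^1}-C\|w\|^2 .$$
This proves the uniform lower bound.

Now consider a sequence with $\|w_l\|$ and $q^{\rm in}[\psi_l]$ bounded above. It is bounded in $H^1$, and $\mathfrak p[w_l]\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $w\in\mathcal V$ with $\mathfrak p[w]=0$. By Proposition 2.1, $w=(u,v)$ has the form (2.4), with
$$f=\int_I(\phi_0u+\phi_1\nu v)\,dt,\qquad g=\int_I(\phi_0v-\phi_1\nu u)\,dt .$$
Both functions lie in $H^1(S)$. By lower semicontinuity and (4.2),
$$\liminf q^{\rm in}[\psi_l]\ge(\mathfrak a_{A_*}+K\mathfrak p)[w]=\mathfrak u_{A_*}[f]+\mathfrak u_{A_*}[g].$$
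Lemma 2.2 applies, with $R_l$ given by the two integrals above and with limit form $\mathfrak u_{A_*}\oplus\mathfrak u_{A_*}$. ∎

### 4.3. An upper bound

Let $P_\pm$ be the positive and negative spectral projectors of $D$. Let $q^+$ be the restriction of $q$ to the range of $P_+$. By the symmetry of the spectrum,
$$\mu_j(q^+)=\mu_{2j}(q)=\lambda_j(\Omega_{A,\varepsilon})^2-\omega^2\varepsilon^{-2}. \tag{4.4}$$

**Proposition 4.4.** *For small $\varepsilon$, the forms $q^+$, with suitable isometries, are a $2\eta$-model.*

*Proof.* For $|z|\le1$, put $f=J_Az$ and $w=(\phi_0f,-\phi_1\nu f)$. These functions are bounded in $H^1$. Let $\psi$ correspond to $w$ in Proposition 4.1, and extend it by zero to the rim. Since $f$ vanishes near $\partial S$, we have $\psi\in\operatorname{dom}D$. By (4.2),
$$\|\psi\|=|z|,\qquad q[\psi]=\mathfrak u_A[J_Az]+O(\varepsilon).$$

The operator $\mathcal D$ is the sum of $\nu\,\partial_r$ and of tangential derivatives. Thus (2.3) gives $\|(D-\omega/\varepsilon)\psi\|=O(1)$, and hence $\|P_-\psi\|=O(\varepsilon)$.

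Set $T_A^\varepsilon z=P_+\psi$. Since $q$ is uniformly bounded below,
$$\|T_A^\varepsilon z\|=|z|+O(\varepsilon),\qquad q^+[T_A^\varepsilon z]=q[\psi]-q[P_-\psi]\le\mathfrak u_A[J_Az]+O(\varepsilon).$$

For the reverse inequality, let $\varepsilon\to0$, $A\to A_*$ and $z\to z_*$ along a sequence. By Lemma 4.3, $q^{\rm in}[P_+\psi]\le q^+[T_A^\varepsilon z]$. The function on $S\times I$ associated with $P_+\psi$ converges in $L^2$ to (2.4) with $f=J_{A_*}z_*$ and $g=0$. The proof of Proposition 4.2 then gives $\liminf q^+[T_A^\varepsilon z]\ge\mathfrak u_{A_*}[J_{A_*}z_*]$.

By its construction in §3.3, $\mathfrak u_A[J_Az]$ is continuous in $(A,z)$. Compactness now yields hypothesis (a) of Lemma 2.4. Hypothesis (b) is Proposition 4.2 together with (4.4). ∎

### 4.4. End of the proof

Fix $\varepsilon$ as in Proposition 4.4, and let $\Phi$ be the map given by Lemma 2.5. Then $\|\Phi(A)-A\|\le\frac12$.

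We check that $\Phi$ is continuous. Transport $D$ by the unitary map of Proposition 4.1 on $\Omega^{\rm in}$ and by the identity on $\Omega^{\rm out}$. Near the interface these maps do not depend on $A$. We obtain self-adjoint first-order operators with a common domain and with coefficients continuous in $A$. They are norm-resolvent continuous and invertible. Hence $P_+$ is strongly continuous in $A$, while $\Pi_A$ and $L_A\Pi_A$ are norm-continuous. So $\Phi$ is continuous.

Let $A_0$ be a real diagonal matrix with entries $-\frac12\le a_1\le\dots\le a_k\le\frac12$. The map $A\mapsto A_0+A-\Phi(A)$ sends $\mathcal A$ into itself. By Brouwer's theorem it has a fixed point $A$, for which $\Phi(A)=A_0$. By (4.4),
$$\lambda_j(\Omega_{A,\varepsilon})^2=\omega^2\varepsilon^{-2}+a_j\quad(j\le k),\qquad\lambda_{k+1}(\Omega_{A,\varepsilon})^2\ge\omega^2\varepsilon^{-2}+3 .$$

Finally, dilate the domain by the factor $L=\omega/(\varepsilon E)$. The mass becomes $M/(\varepsilon L)=m$, and the new domain $\Omega$ satisfies
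$$\lambda_j(\Omega)^2=E^2+a_jL^{-2}\quad(j\le k),\qquad \lambda_{k+1}(\Omega)^2\ge E^2+3L^{-2}.$$
Choose $\delta_0\in(0,E)$ with $(E+\delta_0)^2-E^2\le\frac12L^{-2}$, and take $a_j=L^2(E_j^2-E^2)$. This proves Theorem 1.1. ∎

## 5. The two-dimensional case

Point (1) of Theorem 1.3 is proved in §§5.1–5.3 and point (2) in §5.4.

We identify $\mathbb R^2$ with $\mathbb C$ and write $\partial=\frac12(\partial_1-i\partial_2)$. A spinor $(u,v)$ is an eigenfunction with eigenvalue $E>m$ if and only if $v=-2i\bar\partial u/(E+m)$ and $u\not\equiv0$ solves
$$-\Delta u=K^2u\ \text{ in }\Omega,\qquad2\bar\partial u=-(E+m)\,\mathbf n\,u\ \text{ on }\partial\Omega,\qquad K^2=E^2-m^2. \tag{5.1}$$

We also use conformal covariance. If $F$ maps a domain conformally onto $\Omega$, then $\tilde\psi=(\sqrt{F'}\,u\circ F,\ \overline{\sqrt{F'}}\,v\circ F)$ satisfies the boundary condition on that domain, and the eigenvalue equation becomes
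$$D_0\tilde\psi=|F'|(E-m\sigma_3)\tilde\psi . \tag{5.2}$$

### 5.1. A ground state representation

Let $\Omega$ be simply connected and let $u$ solve (5.1). The function $\partial(\bar u\,\bar\partial u)=|\bar\partial u|^2-\frac14K^2|u|^2$ is real. Hence there is a real $P\in C^\infty(\overline\Omega)$ with $\bar\partial P=\bar u\,\bar\partial u$. On the boundary, $\nabla P=-(E+m)|u|^2\mathbf n$ is normal, so we may normalize $P=0$ there.

Set $Q=|u|^2-P$. Then $\bar\partial Q=u\,\overline{\partial u}$, and wherever $u\ne0$,
$$\Delta P=\frac{|\nabla P|^2}{|u|^2}-K^2|u|^2,\qquad\Delta Q=\frac{|\nabla Q|^2}{|u|^2}-K^2|u|^2. \tag{5.3}$$

**Proposition 5.1.** *If $u$ has no zero in $\overline\Omega$, then $P,Q>0$ in $\Omega$, $E=\lambda_1(\Omega)$, and this eigenvalue is simple.*

*Proof.* By (5.3), $P$ and $Q$ have negative Laplacian at their critical points. So they have no interior minimum. Since $P=0$ and $Q>0$ on $\partial\Omega$, both are positive in $\Omega$.

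For $\varphi\in C^\infty(\overline\Omega)$ consider, as in [ABLO],
$$\mathfrak q_E[\varphi]=4\int_\Omega|\bar\partial\varphi|^2-(E^2-m^2)\int_\Omega|\varphi|^2+(E+m)\int_{\partial\Omega}|\varphi|^2 .$$
By (5.1), $u$ is $\mathfrak q_E$-orthogonal to every smooth function. Write $\varphi=fu$ and subtract $\operatorname{Re}\mathfrak q_E[u,|f|^2u]=0$. This gives
$$\mathfrak q_E[fu]=4\int_\Omega\Big(|u|^2|\bar\partial f|^2+\operatorname{Re}\big[\bar\partial P\,(f\,\partial\bar f-\bar f\,\partial f)\big]\Big).$$
As $P$ vanishes on the boundary, an integration by parts yields
$$\mathfrak q_E[fu]=4\int_\Omega\big(P\,|\partial f|^2+Q\,|\bar\partial f|^2\big).$$
Thus $\mathfrak q_E\ge0$, with equality only on multiples of $u$.

Let $\varphi$ be the upper component of an eigenfunction with eigenvalue $E'\in(m,E]$. Then $\mathfrak q_{E'}[\varphi]=0$. Since $\mathfrak q_E[\varphi]/(E+m)$ is strictly decreasing in $E$, we must have $E'=E$ and $\varphi\in\mathbb Cu$. ∎

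### 5.2. A superharmonic function

The following lemma prevents zeros from appearing when the domain is deformed.

**Lemma 5.2.** *If $u$ has no zero in $\overline\Omega$, then $\Psi=\sqrt{PQ/(P+Q)}$ is superharmonic in $\Omega$.*

*Proof.* Put $p=P/|u|^2$, $q=1-p$, $X=\nabla P/P$, $Y=\nabla Q/Q$ and $N=1/P+1/Q$. Then $1/P=qN$ and $1/Q=pN$. By (5.3),
$$\frac{\nabla N}N=-(qX+pY),\qquad\frac{\Delta N}N\ge q(1+q)|X|^2+p(1+p)|Y|^2 .$$
Concavity gives $\frac p{1+p}+\frac q{1+q}\le\frac23$. The Cauchy–Schwarz inequality therefore yields $|\nabla N|^2\le\frac23N\Delta N$. Since $\Psi=N^{-1/2}$,
$$\Delta\Psi=-\tfrac12N^{-5/2}\big(N\Delta N-\tfrac32|\nabla N|^2\big)\le0 .\qquad∎$$

### 5.3. Proof of Theorem 1.3 (1)

After a translation, let $F$ be a conformal map of the unit disc $\mathbb D$ onto $\Omega$ with $F(0)=0$. By the Kellogg–Warschawski theorem, $F$ extends to a smooth diffeomorphism of the closures [Po, §3.3]. Set $F_t(z)=F(tz)/t$ and $F_0(z)=F'(0)z$. The domains $\Omega_t=F_t(\mathbb D)$, $0\le t\le1$, join a disc to $\Omega$.

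By (5.2), the operator on $\Omega_t$ is unitarily equivalent to $|F_t'|^{-1/2}D_0|F_t'|^{-1/2}+m\sigma_3$ on $\mathbb D$. These operators are invertible and norm-resolvent continuous, so $\lambda_1(\Omega_t)$ is continuous. By elliptic regularity applied to (5.2), the transplanted normalized ground states form a relatively compact subset of $C^\infty(\overline{\mathbb D})$.

Let $\mathcal T$ be the set of $t$ for which (5.1) on $\Omega_t$ has, for some $E>m$, a solution without zeros in $\overline{\Omega_t}$. By Proposition 5.1, it suffices to show that $\mathcal T=[0,1]$.

**Step 1: $0\in\mathcal T$.** On a disc of radius $R_0$, the Bessel function $u=J_0(K|z|)$ solves (5.1) when
$$KJ_1(KR_0)=\big(\sqrt{K^2+m^2}+m\big)J_0(KR_0).$$
By the intermediate value theorem, this holds for some $K>0$ with $KR_0$ below the first zero of $J_0$.

**Step 2: $\mathcal T$ is open.** Let $t_l\to t\in\mathcal T$. Along subsequences, normalized ground states at $t_l$ converge uniformly on $\overline{\mathbb D}$ to a ground state at $t$. By simplicity, the upper component of the limit has no zero. Hence $t_l\in\mathcal T$ for large $l$.

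**Step 3: $\mathcal T$ is closed.** Let $\mathcal T\ni t_l\to t$. We may assume that the normalized ground states converge to a ground state on $\Omega_t$, with upper component $u$. The associated functions $P$ and $Q$ converge too, so the limits satisfy $P,Q\ge0$. Extend $\Psi$ by zero where $P=Q=0$. It is a locally uniform limit of superharmonic functions, hence superharmonic.

By (5.3), neither $P$ nor $Q$ vanishes on an open subset of $\{u\ne0\}$. So $\Psi\not\equiv0$, and the minimum principle gives $\Psi>0$ in $\Omega_t$. In particular $u$ has no interior zero.

Suppose that $u(z_0)=0$ at a boundary point. The boundary condition gives $\bar\partial u(z_0)=0$. Hence $|\nabla P|=2|u||\bar\partial u|=O(|z-z_0|^2)$, and $P=O(|z-z_0|^3)$. On the other hand, Hopf's lemma gives $P\ge\Psi^2\ge c|z-z_0|^2$ along the inner normal, with $c>0$. This contradiction shows that $t\in\mathcal T$. ∎

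### 5.4. Proof of Theorem 1.3 (2)

The example is a thin ring with a corrugated side. The corrugation moves the bottom of the first band away from zero quasi-momentum, as a magnetic potential would.

**Step 1: a periodic strip.** On the strip $\{z=x+iy:\ |y|<1\}$, the fibre of $D_0$ at momentum $\xi$ is $D(\xi)=\xi\sigma_1+T$. Here $T(u,v)=(-v',u')$, with $v(\pm1)=\mp u(\pm1)$. The operator $T$ anticommutes with $\sigma_1$. Its eigenvalues are the odd multiples of $\kappa=\pi/4$, and they are simple.

The lowest positive eigenvalue of $D(\xi)$ is thus $\Lambda_0(\xi)=\sqrt{\kappa^2+\xi^2}$. Its normalized eigenfunction $\varphi_\xi$ is a combination of $\varphi_0=2^{-1/2}(\cos\kappa y,-\sin\kappa y)$ and $\sigma_1\varphi_0$, and
$$\varphi_\xi=\varphi_0+\frac\xi{2\kappa}\sigma_1\varphi_0+O(\xi^2),\qquad|\varphi_\xi|^2=\frac12-\frac\xi{2\kappa}\sin2\kappa y+O(\xi^2).$$

For $b>0$ and $0\le t\le\frac12$, define $F_t$ by $F_t(0)=0$ and $F_t'(z)=(1+te^{ib(z+i)})^2$. Since $\operatorname{Re}F_t'>0$, the map $F_t$ is injective on the closed strip. It satisfies $F_t(z+2\pi/b)=F_t(z)+2\pi/b$, and
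$$|F_t'|=1+2t\,a(y)\cos bx+t^2a(y)^2,\qquad a(y)=e^{-b(y+1)} .$$

Let $\Lambda(t,\xi)$ be the lowest positive eigenvalue of $D_0\psi=\Lambda|F_t'|\psi$ at quasi-momentum $\xi\in\mathbb R/b\mathbb Z$. It is continuous, and $\Lambda(0,\cdot)$ attains its minimum only at $0$. Near $(0,0)$ it is simple and analytic. Perturbation theory gives $\Lambda=\Lambda_0+t^2\Lambda_2+O(t^3)$, where
$$\Lambda_2(\xi)=-\Lambda_0\int_{-1}^1a^2|\varphi_\xi|^2dy-\Lambda_0^2\sum_\pm\big\langle(D(\xi\pm b)-\Lambda_0)^{-1}a\varphi_\xi,\ a\varphi_\xi\big\rangle .$$
As $b\to\infty$, both $\|a\|_{L^2}^2$ and the norms of the resolvents are $O(b^{-1})$. So the sum and its $\xi$-derivative are $O(b^{-2})$. Consequently
$$\Lambda_2'(0)=\frac12\int_{-1}^1a^2\sin2\kappa y\,dy+O(b^{-2})=-\frac1{4b}+O(b^{-2}).$$
Fix $b$ large, and then $t_0>0$ small. Then $\partial_\xi\Lambda(t_0,0)\ne0$, so $0$ does not minimize $\Lambda(t_0,\cdot)$.

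**Step 2: closing the strip.** Let $N\in\mathbb N$ and $R=N/b$. The map $G_t=\exp(iF_t/R)$ sends the strip modulo $2\pi R\mathbb Z$ conformally onto a smooth doubly connected domain $\Omega_{t,N}$. The function $R|G_t'|$ is $2\pi/b$-periodic and tends uniformly to $|F_t'|$ as $N\to\infty$.

Since $\sqrt{G_t'}$ changes sign under $z\mapsto z+2\pi R$, the spinors in (5.2) are antiperiodic. The operator on $\Omega_{t,N}$ therefore splits into $N$ sectors, indexed by $\xi\in R^{-1}(\mathbb Z+\frac12)$ modulo $b$. Let $\lambda_N(t,\xi)$ be the lowest positive eigenvalue in the sector $\xi$. It is continuous in $t$. By (5.2), and because $m/R\to0$,
$$R^{-1}\lambda_N(t,\xi)-\Lambda(t,\xi)\to0\qquad(N\to\infty),$$
uniformly in $t$ and $\xi$.

As $N\to\infty$, the sectors that contain the ground state thus tend to $0$ for $t=0$, and stay away from $0$ for $t=t_0$. Fix $N$ so large that these two sets of sectors are disjoint. If $\lambda_1(\Omega_{t,N})$ were simple for all $t\in[0,t_0]$, its sector would be unique and, by continuity, independent of $t$. This is impossible, so $\lambda_1(\Omega_{t,N})=\lambda_2(\Omega_{t,N})$ for some $t$. ∎
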